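# How Few Controls Suffice? On the Controllability of Matchings, Matroid Intersections, and Totally Unimodular Congestion Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** A set $S\subseteq E$ controls a set of solutions $X\subseteq\mathbb Z^E$ if, for every convex cost function, each solution can be made optimal by adding linear terms on the coordinates in $S$. By a result of Klimm and Matuschke, the convex hull of $X$ needs exactly $d=\dim X$ coordinates. For $X$ itself, exponentially fewer may suffice. We determine how large this saving can be in three standard frameworks of combinatorial optimization.

For totally unimodular systems, polymatroid intersection, and linear matroid parity, a controlling set of size $k$ forces $d=O(k^2)$. This gives an $O(\sqrt m)$-approximation for smallest controlling sets, where $m=|E|$. The exponent is optimal in all three frameworks: a factor $m^{1/2-\varepsilon}$ is $\mathsf{NP}$-hard to achieve for perfect matchings in bipartite graphs.

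For symmetric totally unimodular congestion games with $N$ players, we prove $d=O(Nk^{1+1/N})$. The exponent is tight whenever Erdős's girth conjecture holds. For fixed $N$, and unless $\mathsf P=\mathsf{NP}$, the best approximation factor is $m^{\Theta(1/N)}$, with exponent exactly $1/(N+1)$ for $N\in\{1,3,5\}$. With $N=\omega(\log m)$ players, the convex relaxation is asymptotically exact.

## 1 Introduction

A designer who wants to steer a self-optimizing system must first decide where to install the means of intervention. Klimm and Matuschke [2026] formalized this decision as follows. The system has a set $X\subseteq\mathbb R^E$ of states. A set $S\subseteq E$ is *controlling* for a class $\mathcal C$ of cost functions if, for all $c\in\mathcal C$ and $x^*\in X$, some $\gamma\in\mathbb R^S$ satisfies
$$x^*\in\arg\min\Bigl\{c(x)+\sum_{e\in S}\gamma_ex_e : x\in X\Bigr\}.$$
In a road network, $S$ is a set of tollbooths and $\gamma$ is a vector of tolls and subsidies.

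For convex and for binary $X$, they showed that $S$ is controlling exactly when it is *identifying*, meaning that distinct states differ on $S$. In the convex case, the minimal such sets are the bases of a matroid of rank $\dim X$.

Discrete systems are much less understood. Klimm and Matuschke solved the problem for the bases of one matroid. For $s$-$t$-paths in an acyclic digraph, they proved that an identifying set of size $k$ forces $\dim X\le k(k+1)/2$. For paths in general digraphs, they ruled out any factor $m^{1-\varepsilon}$.

This leaves two questions. First, what happens for the other classical problems, such as assignments, matchings, integer flows, and common bases of two matroids? Efficient optimization alone is no help, as Example 3.4 shows.

Second, what happens in atomic congestion games? These games are a main motivation for the model, but with several players their load vectors form neither a convex nor a binary set. One expects many players to behave like a continuum. It is not clear how many are needed, or what happens before that point.

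### 1.1 Our results

Write $m=|E|$ and $d=\dim X$, and let $k$ be the size of a controlling set. A *coordinate basis* is a set of $d$ coordinates that determine every point of the affine hull of $X$. It is an optimal solution of the convex relaxation, and we use it as our approximation algorithm throughout.

| Feasible set | Dimension bound | Factor achieved | $\mathsf{NP}$-hard factor |
|---|---|---|---|
| Polymatroid intersection, linear matroid parity | $d\le k(2k-1)$ | $\sqrt{2m}$ | $m^{1/2-\varepsilon}$ |
| Totally unimodular, $N\in\{1,3,5\}$ players | $d=O(k^{1+1/N})$ | $O(m^{1/(N+1)})$ | $m^{1/(N+1)-\varepsilon}$ |
| Totally unimodular, any fixed $N$ | $d=O(k^{1+1/N})$ | $O(m^{1/(N+1)})$ | $m^{1/(3N+4)-\varepsilon}$ |
| Totally unimodular, $N=\omega(\log m)$ | $d\le(1+o(1))k$ | $1+o(1)$ | |

In § 3, we show that controlling and identifying sets coincide in all these settings. For congestion games, the same sets are necessary and sufficient for inducing every load vector in a pure Nash equilibrium.

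In § 4, we prove the bound in the first row (Theorem 4.1). For matroid intersection, we analyze short cycles in the exchange graph. For matroid parity, we count algebraically independent parameters of a Pfaffian.

In § 5, we treat totally unimodular systems with any number of players (Theorem 5.1). For circulations, a directed cycle separator reduces the question to the density of graphs without short cycles. Seymour's decomposition then gives the general case.

In § 6, we prove the hardness results (Theorem 6.1). They hold for bipartite perfect matchings, which belong to all three frameworks.

### 1.2 Significance

For a single decision maker, our results settle the exponent of approximability in all three frameworks. In the worst case, no efficient algorithm improves by a polynomial factor on solving the convex relaxation, unless $\mathsf P=\mathsf{NP}$.

For congestion games, they describe the transition from atomic to non-atomic control. In a single-commodity acyclic network, one driver can sometimes be controlled with $O(\sqrt d)$ tollbooths. Two drivers always need $\Omega(d^{2/3})$, and $\omega(\log d)$ drivers need $(1-o(1))d$. Thus a very small population already justifies placing tollbooths by the non-atomic rule. The same holds for players who choose assignments, unit-capacity flows, or vertex covers of a bipartite graph.

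Our guarantees concern cardinality. This restriction is necessary, since the weighted problem admits no finite approximation factor (Remark 6.5). Our hardness results do not apply to the special case of paths in acyclic digraphs. The exact exponent for fixed $N\notin\{1,3,5\}$ remains open.

### 1.3 Related Work

The closest result is the quadratic bound of Klimm and Matuschke [2026] for paths in acyclic digraphs. Identifying paths by their nodes is known as *tracking* [Banik et al. 2017]. In that setting, Blažej et al. [2022] gave a quadratic kernel for acyclic digraphs, and Bilò et al. [2020] gave an $\tilde O(\sqrt n)$-approximation for shortest paths between several pairs. Our proof for circulations builds on the idea of Klimm and Matuschke of labeling an arc by the nearest elements of $S$ before and after it.

Identifying sets for perfect matchings are called *global forcing sets* [Vukičević and Sedlar 2004]. Došlić [2007] bounded their minimum size from below by the logarithm of the number of perfect matchings, and from above by the cyclomatic number. Lü, Deng, and Wu [2026] recently proved the exact problem $\Sigma_2^{\mathsf P}$-complete. We are not aware of an earlier nontrivial approximation guarantee or polynomial-factor hardness result for it. Like theirs, our reduction starts from a ring of parallel paths, which in our case encodes the forbidden pairs of Gabow et al. [1976].

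Totally unimodular congestion games were introduced by Del Pia et al. [2017]. Fotakis and Spirakis [2008] and Harks and Schwarz [2023] studied which loads can be enforced in atomic games when all resources may be priced. Our duality argument in § 3 is of the kind used in that literature. Nickerl [2021] studied the number of tollbooths needed for one target and one cost structure.

Several other ideas have earlier sources. Exchanging cycle segments for shortest paths comes from minimum cycle bases [Horton 1987; Gleiss et al. 2003]. Transcendence degree was used for formula lower bounds by Kalorkoti [1985]. Tree forms of Seymour's theorem appear in Dinitz and Kortsarz [2014], among others. Lemma 5.8 is related to Kashyap's result that regular codes are not asymptotically good [see Geelen et al. 2015].

## 2 Preliminaries

Throughout, $\mathcal C$ consists of the restrictions to $X$ of convex functions on $\mathbb R^E$. For binary $X$, these are all functions. We write $x_S$ for the restriction of $x$ to $S$ and $\chi_F$ for the incidence vector of $F$. We consider nonempty feasible sets of three types.

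* **Totally unimodular systems.** A *TU polytope* is a bounded set $P=\{x:Ax\le b\}$ with $A$ totally unimodular and $b$ integral. Put $X_N=NP\cap\mathbb Z^E$. This is the set of sums of $N$ points of $X_1$ [Baum and Trotter 1978]. If $P\subseteq[0,1]^E$, it is the set of load vectors of the congestion game in which each of $N$ players chooses from $X_1$.
* **Polymatroid intersection.** Here $X$ is the set of integer points in the intersection of two integral polymatroid base polytopes.
* **Linear matroid parity.** Each $e\in E$ carries two vectors $a_e,b_e\in\mathbb F^{2r}$. A *parity base* is a set of $r$ elements whose vectors form a basis, and $X$ consists of the incidence vectors of the parity bases. Perfect matchings in general graphs arise by assigning $\chi_u,\chi_v$ to the edge $uv$.

An identifying set for $X_N$ is identifying for $X_j$ whenever $j\le N$, since we may add $N-j$ copies of a fixed point of $X_1$.

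Graphs may have loops and parallel edges. We write $\mu(D)$ for the dimension of the space of real circulations of a digraph $D$. We use the *Moore bound* in the following form: a graph on $n$ nodes with no cycle of length at most $2N$ has at most $2n^{1+1/N}$ edges. For standard facts on polyhedra and matroids, see Schrijver [1986, 2003] and Oxley [2011].

## 3 Characterization of Controlling Sets for Integer Points

For general sets of integer vectors, identification need not imply control. The following integrality condition restores the equivalence.

**Theorem 3.1.** *Let $P$ be a polytope such that fixing any set of coordinates to integer values leaves a polytope, possibly empty, with integer vertices. Then $S$ is controlling for $X=P\cap\mathbb Z^E$ if and only if it is identifying.*

*Proof.* Necessity follows as in Klimm and Matuschke [2026]. If $x_S=x'_S$ and $x_e>x'_e$, then no $\gamma$ makes $x$ optimal for the cost $c(y)=y_e$.

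Conversely, let $S$ be identifying, let $x^*\in X$, and let $g$ be a subgradient of $c$ at $x^*$. The polytope $Q=\{x\in P:x_S=x^*_S\}$ has integer vertices, so $Q=\{x^*\}$. Apply linear programming duality to $\min\{g^\top x:x\in Q\}$. The multipliers $\gamma$ of the equations $x_S=x_S^*$ make $x^*$ a minimizer of $g^\top x+\gamma^\top x_S$ over $P$. Hence, for $x\in X$,
$$c(x)+\gamma^\top x_S\ge c(x^*)+g^\top(x-x^*)+\gamma^\top x_S\ge c(x^*)+\gamma^\top x^*_S.\qquad\square$$

The hypothesis holds for integer dilates of TU polytopes, for intersections of two integral base polytopes, and for all $0/1$-polytopes. It therefore covers our three types.

**Corollary 3.2.** *Let $P\subseteq[0,1]^E$ be a TU polytope. A set $S$ is identifying for $X_N$ if and only if, for all nondecreasing delay functions and all $x^*\in X_N$, some tolls on $S$ make $x^*$ the load of a pure Nash equilibrium.*

*Proof.* The potential of Rosenthal [1973] extends to a convex function of the load, and tolls add $\gamma^\top x_S$ to it. Its minimizers are equilibria, so Theorem 3.1 gives one direction. With constant delays, every equilibrium minimizes the potential. The necessity argument above uses only such delays, which gives the other direction. $\square$

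The affine hull of $X$ can be computed by polynomially many linear optimizations over $X$ [Grötschel et al. 1988]. These take polynomial time for all three types, provided that polymatroids are given by value oracles and that $\mathbb F$ is finite or $\mathbb Q$ [Iwata and Kobayashi 2017]. We assume this in all algorithmic statements.

**Corollary 3.3.** *For all three types, a coordinate basis is a controlling set of size $d$ and can be computed in polynomial time.*

In general, this set can be far from optimal, even when optimization over $X$ is easy.

**Example 3.4.** Let $Y,Y'\subseteq\{0,1\}^n$ be the perfect matchings of a bipartite graph and the bases of a partition matroid on its edges. Deciding whether $Y\cap Y'\ne\emptyset$ is $\mathsf{NP}$-hard, as it encodes three-dimensional matching. Let $M=2^b$, let $\langle j\rangle\in\{0,1\}^b$ be the binary encoding of $j$, and put
$$X=\{(y,\langle j\rangle,0):y\in Y,\ 0\le j<M\}\cup\{(y,\langle j\rangle,\chi_j):y\in Y',\ 0\le j<M\}.$$
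Linear optimization over $X$ takes time polynomial in $n+M$. If $Y\cap Y'=\emptyset$, the first $n+b$ coordinates are identifying, although $d\ge M-1$. Otherwise, all of the last $M$ coordinates are needed. Taking $M$ polynomially large shows that a factor $m^{1-\varepsilon}$ is $\mathsf{NP}$-hard to achieve for this family.

## 4 Controlling Matroid Intersections and Matchings

**Theorem 4.1.** *Let $X$ be given by polymatroid intersection or by linear matroid parity. If $S$ is identifying and $|S|=k$, then $d\le k(2k-1)$.*

Since $d\le m$, the theorem gives $d\le\sqrt m\sqrt d\le\sqrt{2m}\,k$.

**Corollary 4.2.** *For both types, there is a $\sqrt{2m}$-approximation for finding a smallest controlling set.*

We prove the two cases of the theorem separately.

### 4.1 Polymatroid intersection

Choose a point $x^\circ$ in the relative interior of $\operatorname{conv}X$ at which every nonconstant coordinate is fractional. Restricting to the box $\lfloor x^\circ\rfloor\le x\le\lceil x^\circ\rceil$ preserves the dimension. After translation, it turns both base polytopes into matroid base polytopes. We may therefore assume that $X$ is the set of common bases of two matroids $M_1,M_2$.

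Fix a common base $B$ and form the exchange digraph on $E$. For $u\in B$ and $w\notin B$, it has an *$M_1$-arc* $(u,w)$ if $B-u+w$ is a base of $M_1$. It has an *$M_2$-arc* $(w,u)$ if $B-u+w$ is a base of $M_2$. We use two standard facts [Schrijver 2003, Chapter 39].

1. If $B\triangle F$ is a base of $M_i$, then the $M_i$-arcs contain a perfect matching on $F$.
2. If they contain exactly one perfect matching on $F$, then $B\triangle F$ is a base of $M_i$.

For a closed directed walk $W$, let $\chi(W)\in\mathbb Z^E$ count its visits to each node. By the first fact, $\chi_{B\triangle B'}$ is a sum of such vectors for every common base $B'$. It differs from $\chi_{B'}-\chi_B$ only by the signs of the coordinates in $B$. Hence $d$ is at most the dimension of the span $\mathcal Z$ of all vectors $\chi(W)$.

Give the $i$-th arc length $1+2^{-i}$. Shortest paths are then unique, and a cycle with fewer arcs is shorter. Call a directed cycle $Z$ *irreducible* if $\chi(Z)$ is not a linear combination of vectors of shorter closed walks. By induction on length, the irreducible cycles span $\mathcal Z$.

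**Claim 4.3.** *If $Z$ is irreducible, then $B\triangle V(Z)$ is a common base.*

*Proof.* Let $J_1,J_2$ be the $M_1$-arcs and the $M_2$-arcs of $Z$. Suppose that the $M_1$-arcs contain a second perfect matching $J$ on $V(Z)$. In the multiset $J_1+J+2J_2$, every node of $Z$ has in-degree and out-degree two.

An arc of $J\setminus J_1$ and a segment of $Z$ form a cycle that misses a node of $Z$. Remove this cycle and decompose the remaining arcs into cycles. At most one of them visits all of $V(Z)$. Thus $\chi(Z)$ or $2\chi(Z)$ is a sum of vectors of shorter cycles, a contradiction. The same argument applies to $M_2$, and the second fact proves the claim. $\blacklozenge$

Since $S$ is identifying, every irreducible cycle $Z$ meets $S$, and $V(Z)\cap S$ determines $\chi(Z)$. In particular, the irreducible cycles that meet $S$ exactly once contribute at most $k$ vectors.

Cut every other irreducible cycle into segments at its nodes in $S$. For distinct $i,j\in S$, let $P_{ij}$ be the shortest $i$-$j$-path, if there is one. If all segments of $Z$ are shortest paths, then $\chi(Z)$ lies in the span of the at most $k(k-1)$ vectors $\chi_{V(P_{ij})\setminus\{j\}}$.

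Otherwise, $Z$ has an $i$-$j$-segment $Q\ne P_{ij}$. Let $Q'$ be the rest of $Z$. If $Q'\ne P_{ji}$, then
$$\chi(Z)=\chi(Q\circ P_{ji})+\chi(P_{ij}\circ Q')-\chi(P_{ij}\circ P_{ji}),$$
and all three closed walks on the right are shorter than $Z$. So $Q'=P_{ji}$, and $V(Z)\cap S=V(P_{ji})\cap S$ is determined by $(i,j)$. These cycles contribute at most $k(k-1)$ further vectors.

Altogether, $d\le k+2k(k-1)=k(2k-1)$. $\square$

### 4.2 Linear matroid parity

Take indeterminates $z_e$ for $e\in E$, and put $A=\sum_e z_e(a_eb_e^\top-b_ea_e^\top)$. By Lovász [1979],
$$\operatorname{Pf}A=\sum_B\beta_B\prod_{e\in B}z_e,$$
where $B$ ranges over the parity bases and each $\beta_B\in\mathbb F$ is nonzero. In particular, $A$ is invertible over $\mathbb F(z)$. Define $p_B=\beta_B\prod_{e\in B}z_e/\operatorname{Pf}A$.

For $e\in S$, replace $z_e$ by $(1+t_e)z_e$. This changes $A$ into $A+YTY^\top$. Here $Y$ has the $2k$ columns $z_ea_e,b_e$ for $e\in S$, and $T$ is block diagonal with blocks $\left(\begin{smallmatrix}0&t_e\\-t_e&0\end{smallmatrix}\right)$. Let $W=Y^\top A^{-1}Y$. Then
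$$\Bigl(\sum_Bp_B\prod_{e\in B\cap S}(1+t_e)\Bigr)^2=\frac{\det(A+YTY^\top)}{\det A}=\det(I+TW).\tag{1}$$
The matrix $W$ is alternating of order $2k$. Its entries therefore generate a field $\mathbb K$ of transcendence degree at most $k(2k-1)$ over $\mathbb F$.

For $R\subseteq S$, set $t_e=0$ on $R$ and $t_e=-1$ on $S\setminus R$. Equation (1) shows that $\sum_{B:B\cap S\subseteq R}p_B$ is algebraic over $\mathbb K$. By Möbius inversion, so is $\sum_{B:B\cap S=R}p_B$. Since $S$ is identifying, this last sum has at most one term.

Hence every $p_B$ is algebraic over $\mathbb K$. So is every Laurent monomial $z^{\chi_B-\chi_{B'}}$, being a constant multiple of $p_B/p_{B'}$. Among these monomials are $d$ with linearly independent exponent vectors, and these are algebraically independent over $\mathbb F$. Thus $d\le k(2k-1)$. $\square$

## 5 Controlling Totally Unimodular Systems and Congestion Games

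**Theorem 5.1.** *Let $P$ be a TU polytope of dimension $d\ge1$, let $N\ge1$, and let $S$ be identifying for $X_N$ with $|S|=k$. Then, with absolute implied constants,*

*(i) $d=O(Nk^{1+1/N})$, and*

*(ii) $k\ge d\bigl(1-O(\log(2d)/N)\bigr)$.*

Part (i) gives $d^{N/(N+1)}=O(Nk)$, and hence $d/k=O(Nd^{1/(N+1)})$. We obtain the following guarantee.

**Corollary 5.2.** *A coordinate basis is an $O(Nm^{1/(N+1)})$-approximation for a smallest controlling set of $X_N$. For an absolute constant $C$ and all $N\ge C\log(2m)$, it is a $(1+O(\log(2m)/N))$-approximation.*

Before proving the theorem, we discuss its tightness.

**Example 5.3.** Let $\Gamma$ be a bipartite graph with $q$ nodes on each side and girth greater than $2N$. Direct its edges from left to right. Add arcs from $s$ to all left nodes and from all right nodes to $t$. The unit $s$-$t$-flows form a TU polytope of dimension $|E(\Gamma)|-1$.

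The $2q$ added arcs identify $X_N$. Indeed, two distinct loads that agree on them would differ on at most $2N$ edges of $\Gamma$, and these edges would contain a cycle.

Erdős's girth conjecture states that $\Gamma$ can have $\Omega(q^{1+1/N})$ edges, and this is known for $N\in\{1,2,3,5\}$. Part (i) is then tight for fixed $N$. Unconditionally, $\Omega(q^{1+1/(2N)})$ edges are possible. Hence $d/k$ can be unbounded whenever $N=o(\log d)$.

### 5.1 Circulations

We use the following separator theorem. A proof of this version is in Appendix A.

**Lemma 5.4** (Kao [1988]). *Let $D$ be strongly connected and let $S$ be a set of $k\ge1$ arcs. There is a directed cycle $R$ such that each strong component of $D-V(R)$ contains at most $k/2$ arcs of $S$.*

**Lemma 5.5.** *Let every arc of $D$ lie on a directed cycle. If a set $S$ of $k$ arcs identifies the integer circulations with values in $[0,N]$, then $\mu(D)\le148Nk^{1+1/N}$.*

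*Proof.* The bound is superadditive in $k$, so we may assume that $D$ is strongly connected. We use induction on $k$. If $k=0$, there is no directed cycle and hence no arc.

For $k\ge1$, take $R$ from Lemma 5.4, and let $D_1,D_2,\dots$ be the strong components of $D-V(R)$. Obtain $\bar D$ by contracting the arcs of $R$ and of all the $D_i$. Call the image of $R$ the root $r$. Then $\bar D$ is strongly connected, $\bar D-r$ is acyclic, and
$$\mu(D)=\mu(\bar D)+1+\sum_i\mu(D_i).\tag{2}$$

Choose a spanning out-arborescence $T^+$ and a spanning in-arborescence $T^-$ of $\bar D$, both rooted at $r$. For each of the $\mu(\bar D)$ arcs $e\notin T^+$, let $\bar Z_e$ follow $T^+$ to the tail of $e$, traverse $e$, and follow $T^-$ back to $r$. This is a directed cycle because $\bar D-r$ is acyclic.

These cycles are linearly independent. To see this, list the arcs of $T^-\setminus T^+$ by increasing distance from $r$ in $T^-$, followed by the other arcs outside $T^+$. Then $e$ is the last listed arc of $\bar Z_e$.

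We now lift the cycles to $D$. Fix $r_0\in V(R)$. Extend $T^+$ to a spanning out-arborescence of $D$ rooted at $r_0$, using all but one arc of $R$ and an out-arborescence in each $D_i$. Extend $T^-$ in the same way. Let $\alpha(u)$ be the incidence vector of the $r_0$-$u$-path in the first arborescence. Let $\beta(w)$ be that of the $w$-$r_0$-path in the second.

For $e=(u,w)$, the parts of these two paths outside $R$, together with $e$, form an ear of $R$. Closing the ear along $R$ gives a directed cycle $Z_e$ that contracts to $\bar Z_e$. The parts of the two paths on $R$ have total length less than $2|R|$, so
$$\chi_{Z_e}=\alpha(u)+\chi_e+\beta(w)-j_e\chi_R\qquad\text{with }j_e\in\{0,1\}.$$
For $e\notin S$, the restriction of $\chi_{Z_e}$ to $S$ is therefore $a_e+b_e$, where
$$a_e=\alpha(u)_S,\qquad b_e=(\beta(w)-j_e\chi_R)_S.$$
The vector $\alpha(u)_S$ is determined by the last arc of $S$ on its path, if there is one. So there are at most $k+1$ possible vectors $a_e$. Similarly, there are at most $2(k+1)$ possible vectors $b_e$.

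Form a bipartite graph on these at most $6k$ vectors, with one edge $\{a_e,b_e\}$ for each arc $e$ of $\bar D$ outside $T^+\cup S$. Suppose that it has a cycle $e_1,\dots,e_{2j}$ with $j\le N$. Then
$$\chi_{Z_{e_1}}+\chi_{Z_{e_3}}+\dots+\chi_{Z_{e_{2j-1}}}\qquad\text{and}\qquad\chi_{Z_{e_2}}+\chi_{Z_{e_4}}+\dots+\chi_{Z_{e_{2j}}}$$
are circulations with values in $[0,N]$ that agree on $S$. They are distinct by linear independence, a contradiction.

The Moore bound now gives
$$\mu(\bar D)+1\le2(6k)^{1+1/N}+k+1\le74k^{1+1/N}.$$
Each $D_i$ satisfies the hypothesis with its own $k_i\le k/2$ arcs of $S$. By induction, $\sum_i\mu(D_i)\le148N\,2^{-1/N}k^{1+1/N}$. Since $1-2^{-1/N}\ge1/(2N)$, the lemma follows from (2). $\square$

### 5.2 Decomposing a totally unimodular system

Let $V$ be a finite-dimensional real vector space. Consider a finite set $U$ of nonzero linear forms on $V$, taken up to sign. It is a *unimodular system* if it spans $V^*$ and every minimal dependency in it can be scaled to have coefficients $\pm1$. Equivalently, its matrix in any basis contained in $U$ is totally unimodular. A point is *integral* if all forms take integer values on it. The following facts are standard.

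* (U1) A polytope defined by integer bounds on forms of $U$ has integral vertices.
* (U2) A subset of $U$ is a unimodular system on $V$ modulo its common kernel. The nonzero restrictions of $U$ to that kernel also form a unimodular system.
* (U3) A system of rank one has one form. A system of rank two has two forms or is a *triangle* $\{f,g,f+g\}$.

A system is *basic* if it is isomorphic to one of the following.

* (G) The forms $p_u-p_w$, for all pairs of nodes in a finite set, on the space of node potentials modulo constants.
* (C) The nonzero arc coordinates on the circulation space of a digraph.
* (R) The ten forms of rank five that represent the matroid $R_{10}$.

Appendix B derives the next lemma from the theorem of Seymour [1980].

**Lemma 5.6.** *Every unimodular system on $V\ne0$ is contained in a unimodular system $U$ on $V$ that is a union of basic systems $U_t$, called bags, indexed by the nodes of a tree $T$. For each edge $st$ of $T$, the* interface *$\Delta_{st}=U_s\cap U_t$ is empty, a single form, or a triangle, and*

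*(a) the span of the bags on one side of $st$ meets the span of those on the other side in $\operatorname{span}\Delta_{st}$;*

*(b) $\Delta_{st}$ has smaller rank than both $U_s$ and $U_t$.*

By (a) and (U3), a form occurring on both sides of an edge belongs to its interface. Also,
$$\dim V=\sum_t\operatorname{rk}U_t-\sum_{st}\operatorname{rk}\Delta_{st}.\tag{3}$$
Together with (b), this gives $|T|\le\dim V$ and $\sum_t\operatorname{rk}U_t\le3\dim V$.

For a subtree $R$, let $U_R$ be the union of its bags and $V_R$ the corresponding quotient of $V$. Let $\partial R$ be the union of the interfaces of the edges leaving $R$. Property (a) allows us to *glue*: a point of $V_R$ and points of $V_B$, one for each component $B$ of $T-R$, come from a common point of $V$ whenever they agree on the interfaces.

We now fix the setting for Theorem 5.1. Translate $P$ by an integer vector so that its affine hull is a linear space $V$. This space is the common kernel of some rows of $A$. By (U2), the rows of $A$ and the coordinates restrict to a unimodular system on $V$, whose integral points are $V\cap\mathbb Z^E$. Enlarge it to a system $U$ as in Lemma 5.6. The integral points do not change, since any basis in the old system generates $U$ over $\mathbb Z$.

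A generic point of $P$ lies in the interior of a *cell*
$$K=\{x\in V:j_f\le f(x)\le j_f+1\text{ for all }f\in U\},\qquad j_f\in\mathbb Z,$$
and $K\subseteq P$. We regard $S$ as a set of at most $k$ forms of $U$. It identifies the integral points of $NK$. Let $K_R\subseteq V_R$ be defined by the same bounds for $f\in U_R$.

**Claim 5.7.** *For every subtree $R$, the set $(S\cap U_R)\cup\partial R$ identifies the integral points of $NK_R$.*

*Proof.* Let $y,y'$ be integral points of $NK_R$ that agree on this set. Consider a component $B$ of $T-R$, with interface $\Delta$. The bounds for the forms in $\Delta$ define a simplex $\sigma$: a point, a unit segment, or half of a unit square. Its only integral points are its vertices.

The image of $K_B$ in $\sigma$ is full-dimensional and has integral vertices, so it equals $\sigma$. Hence some point of $NK_B$ agrees with $y$ on $\Delta$. By (U1), there is an integral such point $y_B$.

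Gluing the same points $y_B$ to $y$ and to $y'$ gives two integral points of $NK$ that agree on $S$. They are equal, and so $y=y'$. $\blacklozenge$

### 5.3 Few players

*Proof of Theorem 5.1(i).* Assign each form of $S$ to one bag containing it, and *mark* the corresponding nodes of $T$. If a subtree $R$ has no marked node, then $S\cap U_R\subseteq\partial R$. By Claim 5.7, the vertices of $K_R$ are then identified by $\partial R$ alone.

An unmarked leaf $t$ with interface $\Delta$ would thus have at most $\operatorname{rk}\Delta+1$ vertices in $K_t$, contradicting (b). So every leaf is marked.

Let $M$ consist of the marked nodes and the nodes of degree at least three. Then $|M|\le2k$ and $\sum_{t\in M}\deg t=2(|M|-1)<4k$. The forest $T-M$ consists of fewer than $2k$ paths, each with two outgoing edges. For such a path $R$, the polytope $K_R$ has at most $3\cdot3$ vertices, so $\operatorname{rk}U_R\le8$.

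For $t\in M$, Claim 5.7 gives an identifying set for the integral points of $NK_t$. Its size $k_t\ge1$ is at most $3\deg t$ plus the number of forms assigned to $t$. Thus $\sum_{t\in M}k_t\le13k$. We show that
$$\operatorname{rk}U_t\le148Nk_t^{1+1/N}.\tag{4}$$
For type (R), this is immediate.

For type (C), translate a vertex of $K_t$ to the origin and reverse arcs so that all bounds become $0\le x_a\le1$. Discard the arcs whose form is zero. An interior point of $K_t$ is then a positive circulation, so every arc lies on a directed cycle. Lemma 5.5 gives (4).

For type (G), take a generic potential $p$ in $K_t$. For $0\le\theta\le1$, the potential $\lfloor p+\theta\mathbf 1\rfloor$ is an integral point of $K_t$, since each difference $p_u-p_w$ is rounded up or down. As $\theta$ increases, the entries increase one at a time. Hence every node is incident with a form of the identifying set. This gives $\operatorname{rk}U_t\le2k_t-1$.

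Summing over the tree, we obtain $d\le148N(13k)^{1+1/N}+16k=O(Nk^{1+1/N})$. $\square$

### 5.4 Many players

For part (ii), we look for a direction that vanishes on $S$ and affects few facets of $K$.

**Lemma 5.8.** *For every unimodular system of rank $\rho\ge1$, there are $\Omega(\rho/\log(2\rho))$ nonzero vectors such that each form is nonzero on at most two of them.*

*Proof.* It suffices to treat the larger system given by Lemma 5.6. Let its tree have $\tau$ nodes. For a subtree $R$, let $W(R)$ be the space on which all bags outside $R$ vanish. By gluing, $W(R)$ is isomorphic to the kernel of $\partial R$ in $V_R$. If $R,R'$ are disjoint, no form is nonzero on both $W(R)$ and $W(R')$.

By (b), we have $W(R)\ne0$ when $R$ is a leaf. The same holds when $R$ is a path of three nodes of degree two: the rank of $U_R$ exceeds that of one outer interface by at least three, and the other has rank at most two.

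Suppose that $\tau\ge2$ and that there are $l$ leaves. There are fewer than $l$ nodes of degree at least three, and fewer than $2l$ maximal paths of nodes of degree two. Cut these paths into triples, leaving at most two nodes of each. If this gives $h$ triples, then $\tau\le6l+3h$. We obtain $l+h\ge\tau/6$ vectors with disjoint supports, which suffices if $\tau\ge\rho/4$.

In the remaining cases, $\tau-1\le\rho/4$, and (3) gives
$$\sum_t\dim W(t)\ge\rho-2(\tau-1)\ge\rho/2.$$
It is therefore enough to find $\Omega(r/\log(2r))$ suitable vectors in each $W(t)$ of dimension $r\ge1$.

For type (R), one vector suffices. For type (G), the space consists of the potentials that are constant on each of $r+1$ classes, and we take the indicator vectors of the classes. For type (C), it is the circulation space of a subgraph. A graph of cycle rank $r$ has $\Omega(r/\log(2r))$ edge-disjoint cycles [Erdős and Pósa 1962], and we take their signed incidence vectors. $\square$

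*Proof of Theorem 5.1(ii).* A cell of type (G) is a simplex. A system of type (C) has at most three times as many forms as its rank, as one sees by deleting bridges and contracting series arcs. Thus, for each of the three types, $K_t$ is described by at most $6\operatorname{rk}U_t$ integer bounds on forms. Hence $K$ is described by at most $18d$ such inequalities.

Let $Z$ be the common kernel of $S$ in $V$. Its dimension is $\rho\ge d-k$, and we may assume that $\rho\ge1$. Apply Lemma 5.8 to the restriction of $U$ to $Z$, obtaining $\nu=\Omega(\rho/\log(2\rho))$ vectors. One of them is nonzero on the forms of at most $36d/\nu$ of our inequalities.

Within the support of this vector, choose a nonzero $z\in Z$ of minimal support. The forms that vanish at $z$ cut out a line. By (U2) and (U3), we can scale $z$ so that $f(z)\in\{0,\pm1\}$ for all $f\in U$.

Let $j$ be the number of inequalities whose form is nonzero at $z$, so that $1\le j\le36d/\nu$. For each of them, choose a vertex of $K$ at which it is not tight. Its slack there is at least one. If $x$ is the sum of these $j$ vertices, then $x$ and $x+z$ are distinct integral points of $jK$ that agree on $S$.

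It follows that $j>N$. Hence $\nu<36d/N$, and $d-k\le\rho=O(d\log(2d)/N)$. $\square$

## 6 Hardness of Controlling Bipartite Matchings

Fix $N\ge1$. Let $\ell$ and $L$ be $N$ rounded down and up to an odd integer, so that $\ell+L=2N$. Put $a=L$ if $N\le5$, and $a=3L$ otherwise.

**Theorem 6.1.** *Let $\varepsilon>0$. Unless $\mathsf P=\mathsf{NP}$, there is no $m^{1/(a+1)-\varepsilon}$-approximation for a smallest controlling set of $X_N$, even when $P$ is the perfect matching polytope of a bipartite graph with $m$ edges.*

For $N\in\{1,3,5\}$, we have $a=N$, which matches Corollary 5.2. The case $N=1$ also matches Corollary 4.2.

We first encode satisfiability as the existence of a long closed walk that uses each color at most $N$ times. We then replace each edge by a dense graph without short cycles. Finally, we enforce the color constraints by a matching gadget.

### 6.1 A colored graph

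Let $\phi$ be a formula with $t\ge3$ clauses of three literals each. Two occurrences of literals *conflict* if they are complementary or lie in the same clause.

Create junctions $j_1,\dots,j_t$, with $j_{t+1}=j_1$. For each occurrence in clause $i$, add a directed path from $j_i$ to $j_{i+1}$ with one inner node for each conflict involving that occurrence. The two nodes representing a conflict share a color that is used nowhere else. Each junction has its own color.

Split every node $v$ into a left node $v^-$, which keeps its color, and a right node $v^+$, which gets a new color. Join them by a *short* edge. Replace each arc $(v,w)$ by a *long* edge $v^+w^-$. Call this undirected bipartite graph $H_0$.

A cycle of $H_0$ either consists of two paths of one clause or goes around the ring through one path per clause. In the first case, it repeats a color. Hence $H_0$ has a cycle with distinct colors if and only if $\phi$ is satisfiable. Such a cycle alternates between short and long edges.

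Obtain $H$ by replacing short edges with paths of length $\ell$ and long edges with paths of length $L$. On the path replacing $vw$, the nodes alternately take the color and side of $v$ and of $w$. Call a closed walk in $H$ *light* if it visits each color at most $N$ times. Equivalently, for each color, it makes at most $2N$ steps on the paths incident with the nodes of $H_0$ of that color.

**Claim 6.2.** *If $\phi$ is satisfiable, then $H$ has a light cycle of length at least $2t$. Otherwise, every light closed walk has length at most $2L$.*

*Proof.* A cycle of $H_0$ with distinct colors gives $\ell+L=2N$ steps for each of its colors. This proves the first statement.

Now let $\phi$ be unsatisfiable and let $W$ be light. Its end-to-end traversals of the replacement paths form a closed walk $W_0$ in $H_0$. If $W_0$ has no edge, then $W$ stays on the paths incident with one node, so its length is at most $2N$. If $W_0$ uses just one edge $vw$, it traverses that edge at least twice. Counting the steps at $v$ and at $w$ then bounds the length of $W$ by $4N-2\ell=2L$.

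Suppose that $W_0$ uses at least two edges. A passage through a node accounts for at least $2N$ steps, unless it enters and leaves by the unique short edge there. Call such a passage a *bounce*. A color that occurs twice in $W_0$ can occur only in bounces.

If $W_0$ bounces at $v$ along $vw$, then $w$ occurs both before and after this passage. Both of these passages are therefore bounces along $vw$. Repeating the argument confines $W_0$ to $vw$, a contradiction. So $W_0$ has no bounce and repeats no color. It is then a cycle with distinct colors, which is impossible. $\blacklozenge$

### 6.2 Amplification

For every sufficiently large prime $p\equiv1\pmod4$, one can construct in time polynomial in $p$ a bipartite graph $\Gamma$ with the following properties:

* it is regular of degree $\delta=p+1$, with $q=O(\delta^a)$ nodes on each side;
* its girth exceeds $2L$;
* the second singular value $\lambda$ of its biadjacency matrix is at most $2\sqrt\delta$.

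For $L=1$, take $K_{\delta,\delta}$. For $L=3$ and $L=5$, take the incidence graph of a classical generalized quadrangle or hexagon of order $(p,p)$. These have girth $8$ and $12$, with $\lambda=\sqrt{2p}$ and $\sqrt{3p}$ [Brouwer et al. 1989].

For larger $L$, choose a prime $p'\equiv1\pmod4$ with $p^L<p'\le2p^L$. The Ramanujan graph $X^{p,p'}$ of Lubotzky et al. [1988] has at most $p'^3$ nodes and girth at least $2\log_pp'$. Take this graph if it is bipartite, and its bipartite double cover otherwise.

Let $n=|V(H)|$ and assume that $\delta\ge160000n^3$. Give the nodes $h$ of $H$ disjoint sets $F_h$ of $\lfloor q/n\rfloor$ nodes on the corresponding side of $\Gamma$. Let $\Gamma'$ consist of these nodes and the edges of $\Gamma$ between $F_h$ and $F_{h'}$ for all $hh'\in E(H)$. Each $v\in F_h$ inherits the color of $h$, which we denote by $c(v)$.

A *lift* of a cycle of $H$ is a cycle of $\Gamma'$ that passes once through each of the corresponding sets, in order. The following consequence of expansion is proved in Appendix C.

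**Claim 6.3.** *Every cycle of $H$ of length at least $2\log_2q$ still has a lift after any at most $q\delta/(1600n^3)$ edges are deleted from $\Gamma'$.*

We now extend $\Gamma'$ to a graph $G$. Add unused colors until each side has exactly $n$ colors, and create a node for each color. Join all left colors to all right colors. For each $v\in V(\Gamma')$, add a node $v'$ and the edges $vv'$ and $v'c(v)$.

The graph $G$ is bipartite and has a perfect matching. For its perfect matching polytope, $X_N$ consists of the nonnegative integer edge vectors with degree $N$ at every node.

**Claim 6.4.** *If $\phi$ is unsatisfiable, then $E(G)\setminus E(\Gamma')$ is identifying for $X_N$. In any case, every identifying set meets every lift of a light cycle.*

*Proof.* For $x\in X_N$, the value $x_{v'c(v)}=N-x_{vv'}$ is the total load on the edges of $\Gamma'$ at $v$.

Suppose that distinct $x,x'\in X_N$ agree outside $\Gamma'$. Their difference sums to zero at every node, so its support contains a cycle $C$. At each node $v$ of $C$, some edge of $\Gamma'$ has positive difference, and hence $x_{v'c(v)}\ge1$. The degree constraints at the color nodes show that $C$ visits each color at most $N$ times. Its image in $H$ is a light closed walk, and its length exceeds $2L$ by the girth of $\Gamma$. By Claim 6.2, $\phi$ is satisfiable.

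Now let $C$ be a lift of a light cycle. Put load one on every second edge of $C$ and on the edges $v'c(v)$ for $v\in V(C)$. Put load $N-1$ on $vv'$ for $v\in V(C)$, and load $N$ on all other edges $vv'$. The remaining degree requirements of the color nodes are nonnegative and have equal totals on the two sides. They can therefore be met by the edges between the colors. Switching to the other half of $C$ gives a second point of $X_N$ that differs only on $C$. $\blacklozenge$

*Proof of Theorem 6.1.* We may assume that $\varepsilon<1/(a+1)$. Choose $p$ polynomially large in $n$, such that $\delta\ge160000n^3$ and $\delta^\varepsilon\ge8000n^3$. The construction then takes polynomial time, and $t\ge\log_2q$ for all sufficiently large formulas.

If $\phi$ is unsatisfiable, Claim 6.4 gives an identifying set of size at most $4q+n^2\le5q$. If $\phi$ is satisfiable, Claims 6.2–6.4 show that every identifying set has more than $q\delta/(1600n^3)$ edges. The ratio of these bounds is at least $\delta^{1-\varepsilon}$.

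Finally, $m\le q\delta+5q=O(\delta^{a+1})$. Thus $m^{1/(a+1)-\varepsilon}=O(\delta^{1-2\varepsilon})$, and an approximation with this factor would distinguish the two cases. $\square$

**Remark 6.5.** Give weight one to the edges of $\Gamma'$ and weight zero to all others. The minimum weight of a controlling set is then zero exactly when $\phi$ is unsatisfiable. Hence, for every fixed $N$, the weighted problem has no finite approximation factor unless $\mathsf P=\mathsf{NP}$.

## Appendix

### A Proof of Lemma 5.4

Call a strong component of a subgraph *heavy* if it contains more than $k/2$ arcs of $S$. Any two heavy components intersect, even if they come from different subgraphs.

We first find a directed path whose removal leaves no heavy component. Start with one node. While a heavy component $Q$ remains, extend the path until it first enters $Q$. This is possible initially by strong connectivity. It stays possible because the next heavy component lies in $Q$, and the path meets $Q$ only in its last node.

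Choose a shortest such path $u_1,\dots,u_j$. If $j=1$, any directed cycle through $u_1$ works. Otherwise, $D-\{u_2,\dots,u_j\}$ has a heavy component, which must contain $u_1$. Likewise, $D-\{u_1,\dots,u_{j-1}\}$ has one containing $u_j$. The two components intersect, so there is a path from $u_j$ to $u_1$ avoiding $u_2,\dots,u_{j-1}$. It closes the required cycle. $\square$

### B Proof of Lemma 5.6

**Gluing preserves unimodularity.** Let $U^1,U^2$ be unimodular systems whose spans meet in $\operatorname{span}\Delta$, where $\Delta\subseteq U^1\cap U^2$ is empty, a single form, or a triangle. Consider a minimal dependent set $C\subseteq U^1\cup U^2$ that lies in neither system. Put $C_1=C\cap U^1$ and $C_2=C\setminus U^1$. These sets are independent, and their spans meet in a line contained in $\operatorname{span}\Delta$.

This line contains a form of $\Delta$. Only the case of a triangle needs proof. In that case, one of the two spans, say that of $C_i$, meets $\operatorname{span}\Delta$ in exactly this line. On the kernel of $C_i$, the triangle has rank one. By (U2) and (U3), its three forms restrict to elements of $\{0,\pm h\}$ for some form $h$. As one is the sum of the other two, one of them vanishes, and so it lies on the line.

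The dependency on $C$ equates the expansions of this form in $C_1$ and in $C_2$. Both have coefficients $\pm1$. Hence $U^1\cup U^2$ is unimodular.

**Following Seymour's construction.** The matroid of a unimodular system is regular. By Seymour [1980], it is obtained by 1-, 2-, and 3-sums from graphic matroids, cographic matroids, and copies of $R_{10}$.

We show by induction that each matroid in this construction is represented by a spanning subset of a unimodular system that satisfies the lemma, except possibly for (b). Loops are represented by zero, and parallel elements by the same form. This suffices, because two unimodular representations of a matroid differ only by signs and a linear isomorphism [see Oxley 2011].

For the initial matroids, use a single bag. In the graphic case, represent the matroid by a connected graph and complete that graph.

In a sum of $M_1$ and $M_2$, the common elements give a set $\Delta$ as above. By the definition of the sums, it is spanned by the other elements of each summand. Identify the two copies of $\operatorname{span}\Delta$, matching corresponding forms. The union of the two systems is unimodular, so it represents the same matroid as its reduction modulo two. Modulo two, a set of non-common elements sums to zero exactly when its two parts have the same sum in $\operatorname{span}\Delta$. This describes the cycle space of the sum of $M_1$ and $M_2$, as required.

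**Joining the trees.** In each of the two trees, some bag contains $\Delta$. This is clear unless $\Delta$ is a triangle. In that case, for any tree edge, two forms of $\Delta$ occur on the same side. If the third occurs on the other side, then it belongs to the interface, by (a) and (U3). So all three occur on one side.

Orient each edge towards such a side and take a sink $t$. A form of $\Delta$ that occurs in another bag occurs on both sides of an edge at $t$, and hence lies in $U_t$. Thus $\Delta\subseteq U_t$.

Join the two bags containing $\Delta$ by an edge. Property (a) holds for the new edge by construction. It persists for the old edges, because the two spaces meet only in $\operatorname{span}\Delta$.

Finally, if $\operatorname{rk}U_t=\operatorname{rk}\Delta_{st}$, then $U_t\subseteq U_s$ by (U3). Contracting such edges, and keeping the larger bag each time, preserves (a) and establishes (b). $\square$

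### C Proof of Claim 6.3

Put $u=\lfloor q/n\rfloor$ and $\theta=\delta u/q$. Then $u\ge\max\{10,q/(2n)\}$, $\theta\ge\delta/(2n)$, and $\lambda\le\theta/(100\sqrt n)$. For sets $A,B$ on opposite sides of $\Gamma$, the expander mixing lemma bounds the number $e(A,B)$ of edges between them:
$$\bigl|e(A,B)-\theta|A||B|/u\bigr|\le\lambda\sqrt{|A||B|}.\tag{5}$$

Let $F_1,\dots,F_{2s}$ be the sets along the cycle, indexed cyclically. Repeatedly discard a node of some $F_i$ that has fewer than $0.7\theta$ undeleted edges to the remaining nodes of $F_{i-1}$, or to those of $F_{i+1}$.

Suppose that $\lfloor u/10\rfloor$ nodes are discarded, and stop at that moment. A set $A$ of at least $u/(40n)$ of them lie in the same $F_i$ and were discarded because of the same neighboring set. Let $B$ be what remains of that set, so that $|B|\ge0.9u$. By (5),
$$e(A,B)\ge0.9\theta|A|-\lambda\sqrt{40n}\,|A|\ge0.8\theta|A|.$$
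Fewer than $0.7\theta|A|$ of these edges are undeleted. So more than $0.1\theta|A|\ge q\delta/(1600n^3)$ edges were deleted, a contradiction. The process therefore ends with nonempty sets $F'_i$.

Let $\emptyset\ne A\subseteq F'_i$, and let $B$ be its set of neighbors along undeleted edges in one of the sets $F'_{i\pm1}$. If $|B|\le u/2$, then (5) gives
$$0.7\theta|A|\le0.5\theta|A|+\lambda\sqrt{|A||B|},$$
and so $|B|\ge2|A|$.

Start at any node of $F'_1$ and take $s\ge\log_2q$ steps in each direction around the cycle. In both directions, we reach more than $u/2$ nodes of $F'_{s+1}$. Some node is therefore reached both ways, and the two paths to it form a lift. $\blacklozenge$

## References

- A. Banik, M. J. Katz, E. Packer, and M. Simakov. 2017. Tracking paths. In *Proc. CIAC*.
- S. Baum and L. E. Trotter. 1978. Integer rounding and polyhedral decomposition for totally unimodular systems. In *Optimization and Operations Research*. Springer.
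- D. Bilò, L. Gualà, S. Leucci, and G. Proietti. 2020. Tracking routes in communication networks. *Theoret. Comput. Sci.* 844.
- V. Blažej, P. Choudhary, D. Knop, J. M. Křišťan, O. Suchý, and T. Valla. 2022. Polynomial kernels for tracking shortest paths. arXiv:2202.11927.
- A. E. Brouwer, A. M. Cohen, and A. Neumaier. 1989. *Distance-Regular Graphs*. Springer.
- A. Del Pia, M. Ferris, and C. Michini. 2017. Totally unimodular congestion games. In *Proc. SODA*.
- M. Dinitz and G. Kortsarz. 2014. Matroid secretary for regular and decomposable matroids. *SIAM J. Comput.* 43.
- T. Došlić. 2007. Global forcing number of benzenoid graphs. *J. Math. Chem.* 41.
- P. Erdős and L. Pósa. 1962. On the maximal number of disjoint circuits of a graph. *Publ. Math. Debrecen* 9.
- D. Fotakis and P. G. Spirakis. 2008. Cost-balancing tolls for atomic network congestion games. *Internet Math.* 5.
- H. N. Gabow, S. N. Maheshwari, and L. J. Osterweil. 1976. On two problems in the generation of program test paths. *IEEE Trans. Software Eng.* 2.
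- J. Geelen, B. Gerards, and G. Whittle. 2015. The highly connected matroids in minor-closed classes. *Ann. Comb.* 19.
- P. M. Gleiss, J. Leydold, and P. F. Stadler. 2003. Circuit bases of strongly connected digraphs. *Discuss. Math. Graph Theory* 23.
- M. Grötschel, L. Lovász, and A. Schrijver. 1988. *Geometric Algorithms and Combinatorial Optimization*. Springer.
- T. Harks and J. Schwarz. 2023. A unified framework for pricing in nonconvex resource allocation games. *SIAM J. Optim.* 33.
- J. D. Horton. 1987. A polynomial-time algorithm to find the shortest cycle basis of a graph. *SIAM J. Comput.* 16.
- S. Iwata and Y. Kobayashi. 2017. A weighted linear matroid parity algorithm. In *Proc. STOC*.
- K. A. Kalorkoti. 1985. A lower bound for the formula size of rational functions. *SIAM J. Comput.* 14.
- M.-Y. Kao. 1988. All graphs have cycle separators and planar directed depth-first search is in DNC. In *Proc. AWOC*.
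- M. Klimm and J. Matuschke. 2026. When to identify is to control: On the controllability of combinatorial optimization problems. arXiv:2602.16311.
- L. Lovász. 1979. On determinants, matchings, and random algorithms. In *Proc. FCT*.
- H. Lü, K. Deng, and T. Wu. 2026. On the complexity of forcing and anti-forcing parameters of graphs. arXiv:2612.13418.
- A. Lubotzky, R. Phillips, and P. Sarnak. 1988. Ramanujan graphs. *Combinatorica* 8.
- J. Nickerl. 2021. The minimum tollbooth problem in atomic network congestion games with unsplittable flows. *Theory Comput. Syst.* 65.
- J. Oxley. 2011. *Matroid Theory* (2nd ed.). Oxford University Press.
- R. W. Rosenthal. 1973. A class of games possessing pure-strategy Nash equilibria. *Internat. J. Game Theory* 2.
- A. Schrijver. 1986. *Theory of Linear and Integer Programming*. Wiley.
- A. Schrijver. 2003. *Combinatorial Optimization: Polyhedra and Efficiency*. Springer.
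- P. D. Seymour. 1980. Decomposition of regular matroids. *J. Combin. Theory Ser. B* 28.
- D. Vukičević and J. Sedlar. 2004. Total forcing number of the triangular grid. *Math. Commun.* 9.
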